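\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{xspace}

\let\doendproof\endproof
\renewcommand{\endproof}{\hfill$\qed$\doendproof}
\newcommand{\mmf}{\textsc{MinMaxFace}\xspace}

\title{Planar Embeddings with Small Faces:\\ A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
  Da Lozzo, Jel\'inek, Kratochv\'il, and Rutter showed that testing
  whether a biconnected planar multigraph has an embedding with all
  faces of size at most $k$ takes polynomial time for $k\le4$ and is
  NP-complete for $k\ge5$.

  We give a simpler proof of both halves, with the same running times.
  For $k\ge5$, a single weighted triangulation, in which only the
  weights depend on $k$, encodes a planar formula. For $k\le4$, we need
  no dynamic programming: the case $k=3$ is a count, and the case $k=4$
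  is one maximum-flow computation.
\end{abstract}

\section{Introduction}

A planar graph may have many combinatorial embeddings, and they can lead
to drawings of very different quality. Choosing the best one is
sometimes tractable, as when the depth of the embedding is to be
minimized~\cite{adp}. It is sometimes NP-hard, as when an orthogonal
drawing without bends is wanted~\cite{gt}.

One family of such problems judges an embedding by its faces. Mutzel and
Weiskircher~\cite{mw} put costs on the cycles of the graph and minimize
the cost of the facial ones by integer programming. Woeginger~\cite{w}
proved that minimizing the number of long faces is NP-hard. Da Lozzo and
Rutter~\cite{dr} ask how many cycles from a given list can be made
facial.

Da Lozzo, Jel\'inek, Kratochv\'il, and Rutter~\cite{djkr} introduced
\mmf, in which the largest face of a biconnected planar multigraph is to
be made as small as possible. The problem $k$-\mmf asks whether all faces
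can have size at most~$k$. Their main theorem says that $k$-\mmf is
polynomial-time solvable for $k\le4$ and NP-complete for $k\ge5$. We know
of no other proof than theirs. Their reduction starts from a
bounded-occurrence variant of \textsc{Planar 3-Sat}. It is carried out
for $k=5$, and the changes for larger $k$ are sketched. Their algorithms
are dynamic programs on a rooted SPQR-tree that record the lengths of the
two boundary paths of each subgraph. For $k=4$ this gives six types of
embeddings, which are only partially ordered, a case analysis at the
P-nodes, and a matching problem at every R-node.

\paragraph{Our Contributions.}
We reprove the whole dichotomy in Section~\ref{sec:main}. Both halves ask
how the $k-3$ spare units of a triangular face can be spent.

For hardness, we show that embedding a triangulation with added ears
amounts to distributing edge weights among its triangles. A clause then
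becomes a triangle and a variable becomes a wheel. The same triangulation
serves for every $k\ge5$, no bound on occurrences is needed, and there is
only one gadget of each kind. Scaling the weights also rules out
approximation factors below $3/2$.

For $k\le4$, a triangle has at most one spare unit, so it can merge with
at most one other triangle. Counting parallel edges tells us how many
merges each separating pair needs, and one flow finds all of them at
once. The root, the embedding types, and the induction over the tree all
disappear.

Several ingredients have earlier sources. Ears that can be flipped, and
triangulating to fix the rest of the embedding, come from~\cite{djkr}; a
triangulation with an ear on every edge is used in~\cite{dr}. Counting
real against virtual edges, and using a triangle to absorb one extra
edge, also appear in the algorithms of~\cite{djkr}. In the dual graph, our
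distribution problem is the orientation problem known as graph balancing,
whose hardness and $3/2$-inapproximability are due to Asahiro et
al.~\cite{ajmoz} and Ebenlendr et al.~\cite{eks}. Our wheel is the
familiar cycle of implications~\cite{l,t}, and for $k=5$ our triangles
behave like the \textsc{and} and \textsc{or} vertices of Hearn and
Demaine~\cite{hd}. We use none of these results as a black box. The
approximation algorithm of~\cite{djkr} and its results on uniform faces
are not treated here.

\section{Preliminaries}
\label{sec:prelim}

Graphs have no loops but may have parallel edges. The input graph $G$ is
biconnected and planar, with $n$ vertices and $m$ edges. We embed graphs
in the sphere and write $|f|$ for the number of edges on a face~$f$. If
$n=2$, all faces have size~2. Otherwise every embedding has a face of
size at least~3. So we assume $n\ge3$ and $k\ge3$.

A \emph{triangulation} is a simple plane graph with at least four
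vertices whose faces are all triangles. Every simple plane graph with at
least four vertices extends to a triangulation by adding edges, and this
takes polynomial time. Triangulations are 3-connected. By Whitney's
theorem, all embeddings of a simple 3-connected planar graph have the
same facial cycles. See~\cite[Chapter~4]{d} for these facts.

\textsc{Planar 3-Sat} is satisfiability for CNF formulas with exactly
three distinct variables per clause and a planar variable--clause
incidence graph. It is NP-complete~\cite{l,m}; see
also~\cite[Section~3.2]{p}. In a network with $M$ arcs of capacity~1, an
integral maximum flow can be found in $O(M^{1.5})$ time~\cite{et}.

The algorithms use the \emph{SPQR-tree} of $G$~\cite{dt}, which can be
computed in linear time~\cite{gm}. We leave it unrooted and distinguish
only two kinds of skeletons. A \emph{piece} is a cycle of length at
least~3 or a simple 3-connected planar graph. Its faces do not depend on
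the embedding and have size at least~3. A \emph{bond} consists of two
vertices and at least two parallel edges. Every tree edge joins a piece
to a bond and pairs an edge of the piece with a \emph{virtual} edge of
the bond. Every edge of a piece is paired exactly once. The unpaired
edges of the bonds are \emph{real}; they are the edges of~$G$. (To obtain
this form from the usual one, absorb each Q-node adjacent to a P-node
into that P-node, regard the other Q-nodes as two-edge bonds, and insert
a two-edge bond between any two adjacent pieces.) Parallel edges of $G$
only enlarge bonds, so the pieces have $O(n)$ edges in total.

The embeddings of $G$ are exactly those obtained by embedding every
skeleton and then, for every tree edge, identifying the two paired edges
and deleting them. Each such step unites the two faces at one of these
edges with the two faces at the other, in pairs. Uniting faces of sizes
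$a$ and $b$ gives a face of size $a+b-2$.

\section{Minimizing the Maximum Face}
\label{sec:main}

We prove hardness first and then give the algorithms.

Let $T$ be a triangulation with nonnegative integer edge weights~$w$. A
\emph{distribution} gives each edge to one of its two faces. The
\emph{load} of a face is the total weight it receives. Let $T_w$ arise
from $T$ by adding, for each edge $e$ with $w(e)>0$, an \emph{ear}: a new
path of length $w(e)+1$ between the ends of~$e$. The graph $T_w$ is
simple, biconnected, and planar.

\begin{lemma}
  \label{lem:ears}
  The graph $T_w$ has an embedding with all faces of size at most $k$ if
  and only if $T$ has a distribution with all loads at most $k-3$.
\end{lemma}

\begin{proof}
  By Whitney's theorem, every embedding of $T_w$ induces the same faces
  on~$T$. The ear of $e$ lies in a face containing both ends of $e$,
  hence in one of the two triangles at~$e$. So every embedding gives a
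  distribution, and every distribution can be drawn in this way. In a
  triangle of load $\ell$, the ear of $e$ cuts off a face of size
  $w(e)+2\le\ell+2$, and what remains of the triangle is a face of size
  $\ell+3$.
\end{proof}

\begin{theorem}
  \label{thm:hard}
  For every $k\ge5$, the problem $k$-\mmf is NP-complete, even for simple
  biconnected graphs.
\end{theorem}

\begin{proof}
  An embedding serves as a certificate, so the problem is in NP. Put
  $s=k-3\ge2$ and let $\varphi$ be an instance of \textsc{Planar 3-Sat}.
  By Lemma~\ref{lem:ears}, it suffices to construct in polynomial time a
  triangulation with weights at most $s$ that has a distribution with all
  loads at most $s$ if and only if $\varphi$ is satisfiable.

  Draw the incidence graph of $\varphi$ without crossings. Replace each
  clause vertex by a small triangle, so that its three incidences end on
  three different edges, and label these edges by the corresponding
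  literals. Thicken the star of each variable $x$ to a disc, bounded by
  the edges labeled $x$ or $\bar x$ and by new arcs joining consecutive
  ones. Subdivide an arc into three edges if it joins equal labels, and
  into two edges otherwise. The labels now extend around the boundary of
  the disc so that $x$ and $\bar x$ alternate. Join the vertex $x$ to
  every boundary vertex by a \emph{spoke}. This cuts the disc into an
  even number of triangles, the \emph{sectors}, and each sector takes the
  label of its boundary edge; see Fig.~\ref{fig:wheel}. The resulting
  plane graph is simple, because the clause triangles are vertex-disjoint
  and all arcs are subdivided. Extend it to a triangulation~$T$. Sectors
  and clause triangles remain faces.

  Around each variable, make the spokes alternately \emph{heavy}, of
  weight $s$, and \emph{light}, of weight~1. Give the edges of each clause
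  triangle the weights $1,1,s-1$. All other edges have weight~0 and can
  be ignored.

  \begin{figure}[tb]
    \centering
    \begin{tikzpicture}
      \foreach \i in {0,...,5} {\coordinate (v\i) at ({60*\i-30}:1.3);}
      \filldraw[fill=gray!25] (v0)--(2.4,0)--(v1)--cycle;
      \filldraw[fill=gray!25] (v3)--(-2.4,0)--(v4)--cycle;
      \draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--cycle;
      \foreach \i in {0,2,4} {\draw[line width=2pt] (0,0)--(v\i);}
      \foreach \i in {1,3,5} {\draw (0,0)--(v\i);}
      \foreach \a in {0,120,240} {\node at (\a:0.8) {$x$};}
      \foreach \a in {60,180,300} {\node at (\a:0.8) {$\bar x$};}
      \foreach \i in {0,...,5} {\fill (v\i) circle (2pt);}
      \fill (0,0) circle (2pt) (2.4,0) circle (2pt) (-2.4,0) circle (2pt);
    \end{tikzpicture}
    \caption{The wheel of a variable with one negative and one positive
      occurrence. Heavy spokes are bold and clause triangles are shaded.}
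    \label{fig:wheel}
  \end{figure}

  Suppose that $\varphi$ is satisfied. Every spoke lies between a true
  and a false sector. Give the heavy spokes to the false sectors and the
  light spokes to the true ones. Give an edge of a clause triangle to its
  sector if its literal is true, and to the clause triangle otherwise. A
  false sector has load $s$, and a true sector has load at most
  $1+(s-1)$. A clause triangle gives away at least one edge, so its load
  is at most $(s+1)-1$.

  Conversely, suppose that all loads are at most~$s$. Call a sector
  \emph{full} if it receives its heavy spoke. A full sector can receive
  nothing else, so its light spoke goes to the next sector. That sector
  then has no room for its own heavy spoke, so the sector after it is
  full. Continuing around the wheel, we see that all sectors with the
  same label as the first one are full. Every wheel has a full sector,
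  since its heavy spokes go somewhere. Hence for each variable we can
  choose a literal all of whose sectors are full, and make it false. The
  edges of a clause triangle weigh $s+1$ together, so one of them goes to
  its sector. That sector is not full, so its literal is true. Thus
  $\varphi$ is satisfied.
\end{proof}

\begin{corollary}
  Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm
  approximates \mmf within a constant factor smaller than $3/2$.
\end{corollary}

\begin{proof}
  Take $s=2$ and multiply all weights by a constant~$t$. By
  Lemma~\ref{lem:ears}, the optimum is at most $3+2t$ if $\varphi$ is
  satisfiable and at least $3+3t$ otherwise. The ratio tends to $3/2$ as
  $t$ grows.
\end{proof}

\subsection{Polynomial-Time Algorithm for Small Faces}

A \emph{side} is a pair $(e,f)$, where $e$ is an edge of a piece and $f$
is one of the two faces of that piece at~$e$. We call it a side of $e$
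and a side of~$f$.

Consider a bond $B$ with $p$ virtual and $q$ real edges, and identify
each virtual edge with the edge of a piece paired with it. An embedding
of $G$ induces an \emph{arrangement} of $B$: a cyclic order of its edges
in which each virtual edge turns one side to its predecessor and the
other to its successor. Up to reversal, the arrangements of all bonds can
be prescribed independently. Indeed, we can go through the tree from any
piece, order each bond as required, and reflect the subtrees behind it as
required.

An arrangement has $p$ \emph{gaps} between cyclically consecutive virtual
edges. A gap that contains no real edge is \emph{open}, and so are the
two sides that border it. We call $d=p-q$ the \emph{deficit} of~$B$.
Every arrangement has at least $d$ open gaps, and if $d\le0$, some
arrangement has none.

The faces of $G$ are easy to read off. Two consecutive real edges enclose
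a face of size~2. Where a side borders a real edge, its face keeps its
size. At an open gap, two faces of sizes $a,b\ge3$ \emph{merge} into one
of size $a+b-2$. These two faces are distinct before the merge, because
they come from different subtrees at~$B$.

\begin{lemma}
  \label{lem:open}
  Let $k\in\{3,4\}$. An embedding of $G$ has all faces of size at most
  $k$ if and only if every face $f$ of every piece has at most $k-|f|$
  open sides.
\end{lemma}

\begin{proof}
  A merge enlarges each of its two faces by at least~1. So a face $f$
  with $j$ open sides ends up in a face of size at least $|f|+j$, and the
  condition is necessary. If it holds, open sides occur only for $k=4$,
  only on triangles, and at most once on each. The merges then turn
  disjoint pairs of triangles into quadrilaterals. Every other face of
  $G$ has size~2 or size $|f|\le k$ for a face $f$ of a piece.
\end{proof}

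\begin{theorem}
  \label{thm:three}
  For biconnected graphs, $3$-\mmf is solvable in linear time.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:open}, the answer is yes exactly if all faces of all
  pieces are triangles and no bond has positive deficit.
\end{proof}

For $k=4$, a bond of deficit $d>0$ needs $2d$ open sides, and each
triangle can provide one. There is one complication. If the bond has a
real edge, we may not use both sides of just $d$ virtual edges, since
these would close up into a cyclic order of their own. The unequal
supplies in the following network exclude this.

\begin{theorem}
  \label{thm:four}
  For biconnected graphs, $4$-\mmf is solvable in $O(m+n^{1.5})$ time.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:open}, we may reject if a piece has a face of size
  greater than~4. Otherwise we build a network with a node for every edge
  and every face of every piece.
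  \begin{itemize}
  \item Each bond $B$ of deficit $d>0$ gets two sources $\alpha_B$ and
    $\beta_B$. Their supplies are $d+1$ and $d-1$ if $B$ has a real edge,
    and $d$ and $d$ otherwise. Each of them has an arc of capacity~1 to
    every virtual edge of~$B$.
  \item Each side $(e,f)$ is an arc of capacity~1 from $e$ to~$f$.
  \item Each face $f$ is a sink that can absorb $4-|f|$ units.
  \end{itemize}
  We claim that $G$ has an embedding with all faces of size at most~4 if
  and only if all supplies can be routed to the sinks.

  Given such an embedding, choose $d$ open gaps at each bond $B$ of
  deficit $d>0$. Let $X$ and $Y$ be the sets of virtual edges just before
  and just after these gaps. Send one unit from $\alpha_B$ to each edge
  of $X$ and one from $\beta_B$ to each edge of $Y$, and pass these units
  on through the $2d$ sides bordering the chosen gaps. If $B$ has a real
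  edge, then $0<d<p$, so $X$ differs from its cyclic shift~$Y$. In this
  case let $\alpha_B$ take over from $\beta_B$ the unit of one edge in
  $Y\setminus X$. Only open sides carry flow, so by Lemma~\ref{lem:open}
  no sink receives too much.

  Conversely, take an integral flow that routes all supplies, and
  \emph{mark} the sides that carry flow. Each face $f$ has at most
  $4-|f|$ marked sides. By Lemma~\ref{lem:open}, it suffices to arrange
  each bond $B$ so that exactly its marked sides are open. If $d\le0$, no
  side is marked, and we take an arrangement without open gaps. If $q=0$,
  all $2p$ sides are marked, and any arrangement will do.

  So let $d>0$ and $q>0$. Since $\alpha_B$ feeds two more edges than
  $\beta_B$, at least two virtual edges have exactly one marked side. The
  number of such edges is even, because $2d$ sides are marked in all.
  Pair them up, with the marked sides of each pair facing each other.
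  Insert all edges with two marked sides between the members of one pair,
  and let each edge with no marked side stand alone. This splits the $p$
  virtual edges into rows. The gaps inside the rows are bordered by
  exactly the $2d$ marked sides, so there are $d$ such gaps and hence
  $p-d=q$ rows. Place the rows in a cyclic order with one real edge after
  each. This proves the claim.

  The network has $O(n)$ arcs and total supply $O(n)$. After adding a
  common source and a common sink, joined to the others by paths of
  capacity~1, we have a unit-capacity network with $O(n)$ arcs. So the
  flow is found in $O(n^{1.5})$ time, and everything else takes linear
  time.
\end{proof}

Theorems~\ref{thm:hard}, \ref{thm:three}, and~\ref{thm:four} together
give the dichotomy.

\subsubsection*{Open Problems.}
The best polynomial-time approximation factor for \mmf lies between $3/2$
and the factor~6 of~\cite{djkr}, assuming $\mathrm{P}\ne\mathrm{NP}$.
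Where exactly? Can a similarly plain reduction handle embeddings in which
all faces have size exactly $k$, including the cases $k=5$ and $k=8$ left
open in~\cite{djkr}?

\end{document}
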